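# Traps, Fluctuations and Relaxation in the Chaotic Evolution Induced by Random Hermitian Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurnosov, Gnutzmann and Smilansky [1] recently estimated the mean Lyapunov exponent, its variance and the spectral gap of the Markov map induced by a random Hermitian matrix. Starting from exact identities, we prove the asymptotics of all three quantities for Wigner matrices with general entries and for the tridiagonal GβE with any $\beta>0$. Several results differ from the earlier estimates. For the GOE, the ensemble average of the variance is infinite in every dimension $V\ge4$, the typical variance has an extra logarithm, and its fluctuations follow a Landau law. For the GUE, the variance is self-averaging, with prefactor $\pi-1$. For the GβE at low energy, the rescaled gap is given by the zeros of a Kummer function and diverges at one value of $VE^2$.

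## Introduction

A stochastic evolution is called chaotic when the probability of following a typical trajectory decays exponentially in time. The decay rate is its Lyapunov exponent (LE) [2]. Gnutzmann and Smilansky made this notion available for quantum systems without a classical limit [3,4]. They associate with a Hermitian matrix $H$ and an energy $E$ a unitary map on the directed edges of the graph of $H$. The squared moduli of its entries form a Markov matrix $B(E)$.

The most detailed study of this map for random $H$ is Ref. [1]. Its mean LE and LE variance for regular graphs are exact. For the Gaussian and tridiagonal ensembles, its variances and gaps rest on mean-field approximations, fits and a semi-empirical interpolation, with several derivations deferred to a later publication. We know of no proofs for these quantities.

In the present work we determine them rigorously, and for larger classes of matrices. The mean LEs, the GOE and GUE gap distributions, and the fixed-energy GβE gap of [1] are confirmed. Four of its other conclusions change:

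| Quantity | Ref. [1] | Present work |
|---|---|---|
| GOE variance prefactor | $\pi^2/2-1$, noted to underestimate the data | $\frac8\pi\ln V$ plus a Landau variable; infinite mean |
| GUE variance prefactor | $32/\pi^2-1$ | $\pi-1$; infinite second moment |
| GβE variance at low energy | dominated by the $F$-component | dominated by the $G$-component, of order $\ln^5V/V$ |
| $V\times$ GβE gap for bounded $VE^2$ | monotone interpolation | exact limit, infinite at $VE^2=1-3/(4\beta)$ |

The method draws on three earlier ideas. Our reduction from directed edges to vertices is of the Ihara–Bass type [5,6], which was applied to the Markov matrices of regular quantum graphs in [7]. Weak matrix elements act like the traps of Bouchaud's model [8], whose relaxation rates on the complete graph are tied to the escape rates [9]. Finally, the low-energy limit of the GβE turns out to be the wave equation with singular damping, whose spectrum was found in [10,11]. Our contribution there is the convergence of the gap of the random discrete problem.

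Section 1 recalls the definitions and derives the exact identities. Section 2 states the results for the mean LE, the variance and the gap, in this order. Section 3 summarizes them and lists open questions. The asymptotic proofs are in the appendices.

## 1. Preliminaries

### 1.1 The classical Poincaré map and the Lyapunov exponent

Let $H$ be a $V\times V$ Hermitian matrix. Join $v\ne w$ when $H_{vw}\neq0$, and assume that the resulting graph is connected. We write $(v,w)$ for the directed edge arriving at $v$ from $w$, and $D$ for the number of directed edges. Set

$$
\Gamma_v=\sum_{w\ne v}|H_{vw}|,\qquad \pi_{vw}=\frac{|H_{vw}|}{\Gamma_v},\qquad \ell_{vw}=\frac{4\Gamma_v|H_{vw}|}{\Gamma_v^2+(H_{vv}-E)^2}.
$$

The Poincaré–Markov map of [1,4] is $B=P\Pi$. Here $P$ reverses directed edges, and $\Pi$ is block diagonal, with

$$
\Pi_{(v,u),(v,w)}=(1-\ell_{vw})\delta_{uw}+\ell_{vw}\pi_{vu}. \tag{1}
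$$

The matrix $\Pi$ is symmetric and bistochastic. Its diagonal entries are reflection probabilities, and the other entries of each block are transmission probabilities.

Define

$$
g_e=-\sum_{e'}B_{e'e}\ln B_{e'e},\qquad \Lambda=\frac1D\sum_eg_e,\qquad F=\frac1D\sum_{e,e'}B_{e'e}\ln^2B_{e'e},
$$

and put $f=g-\Lambda\mathbf 1$. The number $\Lambda$ is the mean LE. If $\mathcal P_t$ is the probability of a random $t$-step trajectory with uniform starting point, the LE variance is $\sigma^2=\lim t^{-1}\operatorname{Var}(\ln\mathcal P_t)$. It is denoted by $\langle(\delta\Lambda)^2\rangle$ in [1]. For irreducible $B$, the formula of [1], with its spectral sum written as a resolvent, reads

$$
\sigma^2=F-\Lambda^2+\frac2D\langle f,(I-B)^{-1}Pf\rangle=F-\Lambda^2+\frac2D\langle f,(P-\Pi)^{-1}f\rangle. \tag{2}
$$

The first and last terms are the $F$- and $G$-components. Inverses of singular matrices are taken on their range, which here is $\mathbf 1^\perp$. The spectral gap is $\varepsilon=1-\max|\nu|$, where $\nu$ runs over the eigenvalues of $B$ on $\mathbf 1^\perp$.

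### 1.2 Reduction to the vertices

For an edge $\{v,w\}$, abbreviate $\ell=\ell_{vw}$, $\ell'=\ell_{wv}$ and $q=\ell+\ell'-\ell\ell'$. For a sign $\varsigma=\pm1$, let $T_\varsigma$ act on the coordinates $(v,w),(w,v)$ of each edge by

$$
\frac1q\begin{pmatrix}1-\ell'&\varsigma\\ \varsigma&1-\ell\end{pmatrix}.
$$

Also define

$$
(\Theta_\varsigma y)_v=\sum_w\frac{\ell}{q}\big[(1-\ell')y_{vw}+\varsigma y_{wv}\big],\qquad (L_\varsigma\phi)_v=\sum_w\frac{\ell\ell'}{q}(\phi_v-\varsigma\phi_w).
$$

Thus $L_+$ is a weighted Laplacian on the $V$ vertices, and $L_-$ is its signless version.

**Proposition 1.** *Suppose that $q\ne0$ on every edge, which excludes at most two energies per edge. If $y$ lies in the range of $\varsigma P-\Pi$, then $\Theta_\varsigma y$ lies in the range of $L_\varsigma$, and*

$$
\langle y,(\varsigma P-\Pi)^{-1}y\rangle=\langle y,T_\varsigma y\rangle+\langle\Theta_\varsigma y,L_\varsigma^{-1}\Theta_\varsigma y\rangle. \tag{3}
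$$

*If $L_\varsigma$ is invertible, so is $\varsigma P-\Pi$.*

*Proof.* Let $(\varsigma P-\Pi)x=y$. Put $\phi_v=\sum_w\pi_{vw}x_{vw}$ and $(\mathcal I\phi)_{vw}=\ell_{vw}\phi_v$. By (1), the equation is $T_\varsigma^{-1}x=y+\mathcal I\phi$, that is,

$$
x_{vw}-\phi_v=\frac1q\big[(1-\ell')y_{vw}+\varsigma y_{wv}-\ell'(\phi_v-\varsigma\phi_w)\big].
$$

Multiply by $\ell_{vw}$ and sum over $w$. The left side vanishes, because $\ell_{vw}$ is proportional to $\pi_{vw}$ at fixed $v$. Hence $L_\varsigma\phi=\Theta_\varsigma y$. Since $\Theta_\varsigma=\mathcal I^\top T_\varsigma$, we have $\langle y,x\rangle=\langle y,T_\varsigma y\rangle+\langle\Theta_\varsigma y,\phi\rangle$, which is (3). Taking $y=0$ proves the last claim. ∎

Equations (2) and (3) express the variance through a sum over edges and a $V\times V$ Laplacian. The same identity locates the slow modes. Let $\nu_k^\varsigma$ be the $k$-th largest eigenvalue of $\varsigma B$ on $\mathbf 1^\perp$, and let $q_{(k)}$ be the $k$-th smallest value of $q$.

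**Proposition 2.** *Suppose that the graph is not bipartite and that $\delta=\max\ell_{vw}<1$. Let $\kappa$ be the least nonzero eigenvalue of $L_+$ and $L_-$, and put $\mathcal K=1+2V/\kappa$. Then the spectrum of $B$ is real. For $k\le D/2$, whenever the bracket below is positive,*

$$
(1-\delta)\Big[\Big(1-\frac{2k}D\Big)\frac2{q_{(k)}}-\mathcal K\Big]\le\frac{\nu_k^\varsigma}{1-\nu_k^\varsigma}\le\frac2{q_{(k)}}+\mathcal K. \tag{4}
$$

*Proof.* All reflection probabilities are positive, so $B$ is irreducible. Also $L_-$ is positive definite, so $P+\Pi$ is invertible. By (1), $1-\delta\le\Pi\le1$. Therefore $B$ is similar to the symmetric matrix $\Pi^{1/2}P\Pi^{1/2}$.

The numbers $\nu/(1-\nu)$ are the eigenvalues on $\mathbf 1^\perp$ of

$$
(I-\varsigma B)^{-1}\varsigma B=(\varsigma P-\Pi)^{-1}\Pi .
$$

By Ostrowski's theorem on congruences [12], they equal the corresponding eigenvalues of $(\varsigma P-\Pi)^{-1}$ multiplied by factors in $[1-\delta,1]$.

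Let $T_0$ have blocks $q^{-1}\left(\begin{smallmatrix}1&\varsigma\\ \varsigma&1\end{smallmatrix}\right)$, whose eigenvalues are $2/q$ and $0$. Since $q\ge\max(\ell,\ell')$, we have $\|T_\varsigma-T_0\|\le1$. The absolute column sums of $\Theta_\varsigma$ equal $1$ and its absolute row sums are at most $2V$, so $\|\Theta_\varsigma\|^2\le2V$. By (3), $(\varsigma P-\Pi)^{-1}$ is within $\mathcal K$ in norm of $JT_0J$, where $J$ projects on $\mathbf 1^\perp$.

The nonzero eigenvalues of $JT_0J$ are those of $T_0^{1/2}JT_0^{1/2}\le T_0$. So the $k$-th is at most $2/q_{(k)}$. Vectors $y$ in the span of the top $k$ eigenvectors of $T_0$ occupy $2k$ coordinates, and hence satisfy $\langle y,Jy\rangle\ge(1-2k/D)\|y\|^2$. The min–max principle gives the lower bound $(1-2k/D)\,2/q_{(k)}$. Weyl's inequality completes the proof. ∎

A trajectory that enters a weak edge is reflected back and forth many times. One such trap is enough to make the variance large.

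**Proposition 3.** *Let $B$ be irreducible, and let $R,R'\in(0,1)$ be the reflection probabilities at the two ends of an edge. Then*

$$
\sigma^2\ge\frac1D\,\frac{(2\Lambda+\ln RR')^2}{R^{-1}+R'^{-1}-2}. \tag{5}
$$

*Proof.* Solve $(I-B^\top)u=f$, and put $Y_{e'e}=-\ln B_{e'e}-\Lambda+u_{e'}-u_e$ on allowed transitions. Then $\sum_{e'}B_{e'e}Y_{e'e}=0$. Up to a bounded term, $-\ln\mathcal P_t-t\Lambda$ is a martingale with increments $Y$, so $\sigma^2=D^{-1}\sum B_{e'e}Y_{e'e}^2$.

Let $e,\hat e$ be the two orientations of the edge, with $R=B_{\hat ee}$. The zero-mean condition and the Cauchy–Schwarz inequality give

$$
\sum_{e'}B_{e'e}Y_{e'e}^2\ge\frac{Y_{\hat ee}^2}{R^{-1}-1},
$$

and likewise for $\hat e$. Since $Y_{\hat ee}+Y_{e\hat e}=-\ln RR'-2\Lambda$, a second use of Cauchy–Schwarz gives (5). ∎

### 1.3 Tridiagonal matrices

The graph is now the chain $1,\dots,V$, and its end vertices reflect with probability one. At an interior vertex $n$, let $t_n$ and $r_n=1-t_n$ be the transmission and reflection probabilities. Set

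$$
\omega_n=\frac{r_n}{t_n},\qquad s(t)=-t\ln t-(1-t)\ln(1-t),\qquad S_n=2\sum_{k=2}^{n}s(t_k)-s(t_n)-2(n-1)\Lambda .
$$

**Proposition 4.** *For every tridiagonal $H$ with nonzero off-diagonal entries,*

$$
\Lambda=\frac1{V-1}\sum_{n=2}^{V-1}s(t_n),\qquad \sigma^2=\frac1{V-1}\sum_{n=2}^{V-1}\big(r_nt_n\ln^2\omega_n+\omega_nS_n^2\big). \tag{6}
$$

*Proof.* The first formula is the definition of $\Lambda$. The vector $f$ has a common value $f_n$ on the edges arriving at $n$. Write $x_n^\pm=x_{(n,n\pm1)}$ and $J_n=f_1+2\sum_{k=2}^nf_k$, so that $S_n=(J_n+J_{n-1})/2$. Substitution shows that $(P-\Pi)x=f$ is solved by

$$
x_{n+1}^--x_n^+=J_n,\qquad x_n^+-x_n^-=-S_n/t_n .
$$

Sum by parts and use $S_n^2=\frac12(J_n^2+J_{n-1}^2)-f_n^2$. This gives

$$
\langle f,x\rangle=\sum_{n=2}^{V-1}\frac{S_n^2}{t_n}-\sum_{n=1}^{V-1}J_n^2=\sum_{n=2}^{V-1}\omega_nS_n^2-\frac12\|f\|^2 .
$$

Finally, $F-\Lambda^2-\|f\|^2/D=(V-1)^{-1}\sum r_nt_n\ln^2\omega_n$. Inserting both identities in (2) proves (6). ∎

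For a chain, $-1$ is an eigenvalue of $B$, and Ref. [1] uses the two-step map. Its mean LE and variance are $2\Lambda$ and $2\sigma^2$. For chains we follow [1] in defining the gap as $\varepsilon=1-\max_{\nu\ne\pm1}|\nu|^2$.

## 2. Applications to random matrix ensembles

We write $Y\simeq Y'$ if $Y/Y'\to1$ in probability as $V\to\infty$, and $\Rightarrow$ for convergence in distribution. The points of a unit-rate Poisson process on $(0,\infty)$ are $\tau_1<\tau_2<\cdots$, and $\gamma$ is Euler's constant.

**Wigner ensembles.** Let $d=V-1$ and $N=V(V-1)/2$. Assume that $|H_{vw}|=\xi x_{vw}$ and $H_{vv}=\xi a_v$, where $\xi>0$ is a scale factor. The $x_{vw}$ with $v<w$ and the $a_v$ are independent copies of fixed variables $x>0$ and $a$. Both have all positive moments, $\mathbb Ex=1$, and $\mathbb Ex^{-p}<\infty$ for some $p>0$. The phases of the entries are arbitrary. The energy may depend on $V$, provided that $\Delta^2=1+(E/\xi d)^2$ stays bounded. Set

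$$
m_0=\mathbb E\ln x,\qquad m_1=\mathbb E\,x\ln x,\qquad m_2=\mathbb E\,x(\ln x-m_1)^2,
$$

$$
\ell_0=\frac4{d\Delta^2},\qquad A=\ln\frac{d^2\Delta^2}4+1-2m_1 .
$$

We say that the ensemble has *exponent* $\alpha>0$ if $\mathbb P(x\le t)\sim c_0t^\alpha$ as $t\to0$, with $c_0>0$. The two Gaussian cases are as follows.

- For the GOE, $x$ has density $\frac2\pi e^{-t^2/\pi}$. Thus $\alpha=1$, $c_0=2/\pi$ and $2m_1=\ln\pi-\gamma$.
- For the GUE, $\mathbb P(x>t)=e^{-\pi t^2/4}$. Thus $\alpha=2$, $c_0=\pi/4$ and $2m_1=2-\gamma-\ln\pi$. Moreover $m_1-m_0=1-\ln2$, $m_2=\pi^2/8-1$ and $\mathbb Ex^{-1}=\pi/2$.

The notation $Y=O_\prec(Y')$ means that $\mathbb P(|Y|>d^\epsilon Y')\le d^{-K}$ for all $\epsilon,K>0$ and all large $d$, uniformly in any indices.

**GβE ensembles.** We use the Dumitriu–Edelman model [13] with the conventions of [1] and any fixed $\beta>0$. Thus $H_{nn}=a_n/\sqrt{4\beta V}$ and $H_{n-1,n}=b_n/\sqrt{4\beta V}$, with independent $a_n\sim\mathcal N(0,2)$ and $b_n\sim\chi_{n\beta}$. By (1),

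$$
\omega_n=\frac{(a_n-2\sqrt{\beta V}E)^2+(b_n-b_{n+1})^2}{4b_nb_{n+1}}. \tag{7}
$$

We consider *fixed energy* $E\ne0$, and *low energy*, defined by

$$
VE^2+\frac3{4\beta}\longrightarrow\eta<\infty .
$$

### 2.1 Mean Lyapunov exponent

**Theorem 1.** *For Wigner ensembles, $\Lambda=\ell_0[A+O_\prec(d^{-1/2})]$. For the GβE,*

$$
\Lambda\simeq\Lambda_E:=\int_0^1s\Big(\frac y{y+E^2}\Big)dy\quad\text{(fixed energy)},\qquad \Lambda\simeq\frac{\eta\ln^2V}{2V}\quad\text{(low energy)}.
$$

For the ensembles treated in [1], these values agree with the formulas given there. The theorem also proves the self-averaging observed in that work.

### 2.2 LE variance

#### 2.2.1 Wigner ensembles

The variance is governed by a single statistic of the matrix, the mean reciprocal modulus of its entries. Define

$$
X=\frac1N\sum_{v<w}\frac1{x_{vw}},\qquad \mathcal V(X)=(2X-1)A^2-2(1+2m_1-2m_0)A+1+4m_2 .
$$

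**Theorem 2.** *(a) For every Wigner ensemble,*

$$
\sigma^2=\ell_0\big[\mathcal V(X)+O_\prec(d^{-1/2}X)\big]. \tag{8}
$$

*Suppose in addition that the ensemble has exponent $\alpha$.*

*(b) For every $V\ge4$, every real $E$ and every $p>0$, the moment $\mathbb E(\sigma^2)^p$ is finite if and only if $p<\alpha$.*

*(c) If $\alpha>1$, then $\mathbb E\,|\sigma^2/\ell_0-\mathcal V(\mathbb Ex^{-1})|\to0$. In particular, the GUE variance is self-averaging, and*

$$
\mathbb E\,\sigma^2_{\rm GUE}=\frac4{d\Delta^2}\Big[(\pi-1)A^2-(6-4\ln2)A+\frac{\pi^2}2-3+o(1)\Big]. \tag{9}
$$

*(d) For the GOE,*

$$
\frac{\sigma^2_{\rm GOE}}{\ell_0A^2}-\frac8\pi\ln d\ \Rightarrow\ \frac4\pi\,\mathcal S-\frac{2(\gamma+\ln\pi)}\pi-1,\qquad \mathcal S=\lim_{T\to\infty}\Big(\sum_{\tau_k\le T}\frac1{\tau_k}-\ln T\Big). \tag{10}
$$

*(e) If $\alpha<1$, then $\sigma^2/(2\ell_0A^2c_0^{1/\alpha}N^{1/\alpha-1})\Rightarrow\sum_k\tau_k^{-1/\alpha}$.*

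The variable $\mathcal S$ has a shifted Landau distribution, with $\mathbb Ee^{-u\mathcal S}=u^ue^{-(1-\gamma)u}$ for $u>0$. The typical GOE variance is therefore

$$
\sigma^2_{\rm GOE}\simeq\frac{128\ln^3d}{\pi\Delta^2d},
$$

which exceeds the estimate of [1] by a factor of order $\ln d$.

It was noticed in [1] that the mean inverse gap of the GOE diverges, but small eigenvector overlaps were expected to compensate. Part (b) shows that they do not. A trapped trajectory produces almost no entropy, so it lags behind the mean by about $\Lambda$ per step for the whole trapping time. Part (b) also shows that the tail exponents fitted in [1] cannot describe the far tails, since they would give a finite GOE mean and a finite GUE second moment.

#### 2.2.2 GβE ensembles

**Theorem 3.** *Let $\Phi(x)=\int_0^x[s(y/(y+E^2))-\Lambda_E]\,dy$. Then*

$$
\sigma^2\simeq4E^2V^2\int_0^1\frac{\Phi(x)^2}x\,dx\quad\text{(fixed energy)},\qquad \sigma^2\simeq\frac{\eta^3\ln^5V}{5V}\quad\text{(low energy)}.
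$$

*At low energy, $F=O(\ln^3V/V)$ in probability.*

The first formula confirms the $V^2$ growth found in [1]. The second shows that for large $V$ the $G$-component dominates even at $E=0$.

### 2.3 Spectral gap

#### 2.3.1 Wigner ensembles

**Theorem 4.** *Consider a Wigner ensemble with exponent $\alpha$, and let $x_{(k)}$ be the $k$-th smallest of the $x_{vw}$. With probability tending to one, the spectrum of $B$ is real. For each fixed $k$ and both signs,*

$$
1-\nu_k^\pm\simeq\ell_0x_{(k)} .
$$

*Consequently $(c_0N)^{1/\alpha}(1-\nu^\pm_k)/\ell_0\Rightarrow\tau_k^{1/\alpha}$ jointly in $k$, and $(c_0N)^{1/\alpha}\varepsilon/\ell_0\Rightarrow\tau_1^{1/\alpha}$.*

Thus $\varepsilon d^3\Delta^2\Rightarrow4\pi\tau_1$ for the GOE and $\varepsilon d^2\Delta^2\Rightarrow\sqrt{128\tau_1/\pi}$ for the GUE. These are the two laws announced in [1]. Their different scalings are due only to the distribution of the smallest entry. For the GOE, the convergence holds jointly with (10), with the same points $\tau_k$.

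#### 2.3.2 GβE ensembles

Let $j_{1,1}$ be the first positive zero of the Bessel function $J_1$, and let $M={}_1F_1$ be Kummer's function. Define

$$
z_*(\eta)=\inf\{\operatorname{Re}z:\ M(1-\eta,2,z)=0\},\qquad\inf\emptyset=\infty .
$$

**Theorem 5.** *(a) At fixed energy, and more generally when $E$ is bounded and $VE^2/\ln V\to\infty$,*

$$
\varepsilon\simeq\frac{j_{1,1}^2}{4E^2V^2}.
$$

*(b) At low energy, $V\varepsilon\to z_*(\eta)$ in probability.*

By [11], the numbers $-z/2$, for $z$ a zero of $M(1-\eta,2,\cdot)$, form the spectrum of $u_{tt}+(2\eta/x)u_t=u_{xx}$ on $(0,1)$ with Dirichlet conditions. That paper also shows that the equation is exponentially stable and that its spectrum is empty only for $\eta=1$. Hence $0<z_*(\eta)<\infty$ for $\eta\ne1$. For example,

$$
z_*(1)=\infty,\qquad z_*(2)=2,\qquad z_*(3)=3-\sqrt3 .
$$

Part (b) replaces the interpolation $V\varepsilon\approx j_{1,1}^2/[4(a_\beta+VE^2)]$ of [1]. That work reports a bump near $VE^2\sim1$ for $\beta=2$, and announces a continuum analysis that predicts it qualitatively. Theorem 5 shows that, for every $\beta\ge3/4$, the rescaled gap diverges at $VE^2=1-3/(4\beta)$. This is the damping at which all waves vanish in finite time [10].

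## 3. Conclusion

We have expressed the variance and the slow modes of the Poincaré–Markov map through the matrix elements of the Hamiltonian. The main conclusions are the following.

1. For Wigner matrices, the smallest entries determine the gap, and the mean reciprocal entry determines the variance.
2. The exponent $\alpha=1$ separates self-averaging of the variance from a random limit. The GOE is exactly at this threshold.
3. For the GβE at low energy, the limits of all three quantities depend on $\beta$ and $E$ only through $\eta$.

Two questions remain open.

1. Theorem 5 does not cover the window $1\ll VE^2=O(\ln V)$, where we expect the formula in (a) to persist.
2. The error in (8) is too large to identify the law of the fluctuations of the GUE variance around its mean.

## Appendix A. Wigner ensembles

### A.1 Mean LE and the expansion of the variance

The variables $x$, $\ln x$ and $a$ have all moments, so each copy is $O_\prec(1)$. By the standard moment bound for sums, an average of $n$ independent copies of a variable with all moments differs from its mean by $O_\prec(n^{-1/2})$. Write $\mathcal O=O_\prec(d^{-1/2})$, which absorbs powers of $\ln d$. Then $\Gamma_v=\xi d(1+\mathcal O)$, and

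$$
\ell_{vw}=\ell_0x_{vw}(1+\mathcal O),\qquad\pi_{vw}=\frac{x_{vw}}d(1+\mathcal O),\qquad q=2\ell_0x_{vw}(1+\mathcal O). \tag{A.1}
$$

The errors are relative, so (A.1) remains accurate on the weakest edges.

The transmission probabilities are $(\ell_0/d)x_{vw}x_{vu}(1+\mathcal O)$. The reflection probability $R=1-\ell_{vw}(1-\pi_{vw})$ satisfies $-R\ln R=\ell_0x_{vw}(1+\mathcal O)$ and $R\ln^2R=O_\prec(d^{-2})$. Summing over $u$, and then over $(v,w)$, gives

$$
g_{vw}=\ell_0x_{vw}[A+m_1-\ln x_{vw}+\mathcal O],\qquad \Lambda=\ell_0[A+\mathcal O],\qquad F=\ell_0[(A-1)^2+2m_2+\mathcal O].
$$

This proves the Wigner part of Theorem 1. It also shows that

$$
f_{vw}=\ell_0[\psi(x_{vw})+\mathcal O],\qquad\psi(x)=A(x-1)-x(\ln x-m_1),\qquad\mathbb E\psi(x)=0 .
$$

*The edge term of (3).* Replacing $T_+$ by $T_0$ changes $\langle f,T_+f\rangle$ by at most $\|f\|^2=O_\prec(D\ell_0^2)$. Also $X\ge(N^{-1}\sum x_{vw})^{-1}=1+\mathcal O$. Therefore

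$$
\frac2D\langle f,T_+f\rangle=\frac{2\ell_0}N\sum_{v<w}\frac{\psi(x_{vw})^2}{x_{vw}}+\ell_0X\mathcal O .
$$

We have

$$
\frac{\psi(x)^2}x=A^2\Big(\frac1x-2+x\Big)-2A(x-1)(\ln x-m_1)+x(\ln x-m_1)^2,
$$

and every term except $1/x$ has all moments. Thus

$$
\frac2D\langle f,T_+f\rangle=2\ell_0\big[A^2(X-1)-2A(m_1-m_0)+m_2+X\mathcal O\big]. \tag{A.2}
$$

*The vertex term of (3).* Let $W$ have zero diagonal and off-diagonal entries $x_{vw}-1$. The entries of $W^2$ are $O_\prec(d)$ on the diagonal and $O_\prec(d^{1/2})$ elsewhere. Bounding its row sums gives $\|W\|=O_\prec(d^{3/4})$. Hence

$$
\sum_{v<w}x_{vw}(\phi_v-\varsigma\phi_w)^2=\big(d+O_\prec(d^{3/4})\big)\|\phi\|^2-\varsigma\langle\mathbf 1,\phi\rangle^2 .
$$

Since $\ell\ell'/q=\frac12\ell_0x_{vw}(1+\mathcal O)$, it follows that

$$
\kappa\ge\ell_0d/4=\Delta^{-2}, \tag{A.3}
$$

except with probability smaller than any power of $1/d$. Next,

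$$
(\Theta_+f)_v=\ell_0\sum_w[\psi(x_{vw})+\mathcal O]=O_\prec(\ell_0d^{1/2}),
$$

because $\psi(x)$ is centered. The vertex term therefore contributes $O_\prec(\ell_0^2)$ to (2), as does $\Lambda^2$. Adding $F$ and (A.2) proves (8).

### A.2 Moments

Let $V\ge4$. Transmissions alone connect all directed edges of the complete graph, so $B$ is irreducible. Let $b$ be the least transmission probability. For $y\perp\mathbf 1$, follow a shortest path of transmissions between the extreme entries of $y$. This gives

$$
\langle y,(I-B)y\rangle=\frac12\sum B_{e'e}(y_e-y_{e'})^2\ge\frac b{2D}(\max y-\min y)^2\ge\frac b{2D^2}\|y\|^2 .
$$

Hence $\|(I-B)^{-1}\|\le2D^2/b$ on $\mathbf 1^\perp$. Since $F\le d$ and $|f_e|\le\ln d$, equation (2) yields

$$
\sigma^2\le d+\frac{4D^2\ln^2d}{b}.
$$

Now $1/b$ is the maximum over $v$ and $u\ne w$ of

$$
\frac{\Gamma_v^2+(H_{vv}-E)^2}{4\xi^2x_{vw}x_{vu}} .
$$

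The numerator has all moments. By independence, $1/(x_{vw}x_{vu})$ has all moments of order below $\alpha$. Hölder's inequality shows that for $p<\alpha$ the moment $\mathbb E(\sigma^2)^p$ is finite, and is bounded by a power of $d$ when $\Delta$ is bounded.

For the converse, fix all entries except $x_{12}$ and let $x_{12}\to0$. Both reflection probabilities on this edge are $1-O(x_{12})$. Meanwhile $\Lambda\ge g_{(3,4)}/D$, which is positive and does not depend on $x_{12}$. By (5), $\liminf x_{12}\sigma^2>0$. For $p\ge\alpha$, the conditional expectation of $(\sigma^2)^p$ is therefore infinite. This proves Theorem 2(b).

For (c), fix $1<p<\min(\alpha,2)$. The von Bahr–Esseen inequality [14] gives $\|X-\mathbb EX\|_p=O(N^{1/p-1})$, so $A^2\,\mathbb E|X-\mathbb EX|\to0$. The error in (8) is at most $d^{-1/4}X$ outside an event whose probability is smaller than any power of $1/d$. By Hölder's inequality and the polynomial bound on $\mathbb E(\sigma^2)^p$, that event contributes $o(1)$. This proves (c), and the GUE constants give (9).

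### A.3 Limit laws and the gap

For independent variables with exponent $\alpha$, the points $c_0Nx_{vw}^\alpha$ converge to the Poisson process $\{\tau_k\}$. For $\alpha<1$, the classical stable limit theorem [15] gives $NX/(c_0N)^{1/\alpha}\Rightarrow\sum\tau_k^{-1/\alpha}$. Together with (8), this proves (e).

For the GOE, split $X$ according to whether $c_0Nx_{vw}\le T$. The first part converges to $c_0\sum_{\tau_k\le T}\tau_k^{-1}$. The second part has variance at most $c_0^2/T$, and its mean is

$$
c_0\int_{T/(c_0N)}^\infty e^{-t^2/\pi}\frac{dt}t=c_0\Big[2\ln d-\ln T-\frac{\gamma+\ln\pi}2\Big]+o(1).
$$

Letting $V\to\infty$ and then $T\to\infty$ gives

$$
X-2c_0\ln d\ \Rightarrow\ c_0\Big[\mathcal S-\frac{\gamma+\ln\pi}2\Big].
$$

By (8), $\sigma^2/(\ell_0A^2)-(2X-1)\to0$ in probability. This proves (d).

Finally, apply Proposition 2. By (A.1) and (A.3), with probability tending to one,

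$$
\delta=o(1),\qquad \mathcal K=O(1/\ell_0),\qquad \frac2{q_{(k)}}=\frac{1+o(1)}{\ell_0x_{(k)}} .
$$

Since $x_{(k)}\to0$ in probability, the term $\mathcal K$ is negligible in (4). Theorem 4 follows. ∎

## Appendix B. Mean LE and variance of the GβE

We realize all dimensions with one sequence $(a_n,b_n)$.

*Fixed energy.* Gaussian and chi tail bounds show that, almost surely, $a_n$ and $b_n-\sqrt{\beta n}$ are $O(\sqrt{\ln n})$. Whenever $VE^2/\ln V\to\infty$, equation (7) therefore gives

$$
\omega_n=\frac{VE^2}n\,\frac{\beta n}{b_nb_{n+1}}\,(1+o(1))\quad\text{uniformly in }2\le n<V. \tag{B.1}
$$

The factor $\beta n/(b_nb_{n+1})$ tends to $1$ as $n\to\infty$, and so is bounded.

For fixed $E$ and $n/V\to x>0$, we obtain $\omega_n\to E^2/x$ and $t_n\to x/(x+E^2)$. By (6), $\Lambda\to\Lambda_E$, and then $S_n/V\to2\Phi(x)$. Since $|S_n|\le2n\ln2$, the terms $\omega_nS_n^2/V^2$ are uniformly bounded. The terms $r_nt_n\ln^2\omega_n$ are bounded as well. Dominated convergence in (6) proves the fixed-energy claims of Theorems 1 and 3.

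*Low energy.* Put $Z_n=n\omega_n$. The $Z_n$ with even indices are independent, and so are those with odd indices.

As $n\to\infty$, $b_n-\sqrt{\beta n}$ converges with all moments to $\mathcal N(0,\frac12)$. Each negative moment of $b_n/\sqrt{\beta n}$ tends to $1$. By (7), the $Z_n$ have uniformly bounded eighth moments beyond some fixed index $n_0$, and

$$
\mathbb EZ_n=\frac{2+4\beta VE^2+1}{4\beta}+o(1)\longrightarrow\eta\qquad(n,V\to\infty).
$$

The finitely many $Z_n$ with $n<n_0$ are bounded in probability and affect none of the limits below.

By Chebyshev's inequality, for $j=0,1$ and $0\le u\le1$,

$$
\frac1{\ln^{j+1}V}\sum_{n<V^u}\omega_n\ln^jn\longrightarrow\frac{\eta u^{j+1}}{j+1}\quad\text{in probability.} \tag{B.2}
$$

Monotonicity makes this convergence uniform in $u$. Moreover,

$$
s(t_n)=\ln(1+\omega_n)-\frac{\omega_n\ln\omega_n}{1+\omega_n}=\omega_n\ln n+O\Big(\frac{1+Z_n^2}n\Big).
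$$

The error terms sum to $O(\ln V)$ in probability. Thus (B.2) with $j=1$ gives $\Lambda\simeq\eta\ln^2V/(2V)$.

For $n=V^u$, it also gives $S_n/\ln^2V\to\eta u^2$, uniformly on compact subsets of $[0,1)$. In addition, $\max_n|S_n|=O(\ln^2V)$ in probability. Using (B.2) with $j=0$, we conclude that

$$
\frac1{\ln^5V}\sum_n\omega_nS_n^2\longrightarrow\int_0^1(\eta u^2)^2\,\eta\,du=\frac{\eta^3}5 .
$$

Finally, $r_nt_n\ln^2\omega_n\le C(1+Z_n^2)n^{-1}\ln^2n$, whose sum is $O(\ln^3V)$ in probability. The same bound then holds for $(V-1)F=\sum[r_nt_n\ln^2\omega_n+s(t_n)^2]$. This completes the proofs of Theorems 1 and 3. ∎

## Appendix C. Spectral gap of the GβE

### C.1 The secular equation

Let $\nu\ne0,\pm1$. The equation $Bx=\nu x$ is $\Pi x=\nu Px$. For $2\le n\le V$, put $U_n=\nu x_{n-1}^+$, $W_n=x_n^-$ and $y_n=U_n-W_n$. The equations at the vertices $1,\dots,V-1$ become

$$
(U_2,W_2)\propto(\nu,\nu^{-1}),\qquad U_{n+1}=\nu(U_n+\omega_ny_n),\qquad W_{n+1}=\nu^{-1}(W_n+\omega_ny_n). \tag{C.1}
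$$

The equation at the last vertex is $y_V=0$. Write $\nu=e^{-\theta}$ and normalize $y_1=0$, $y_2=1$. Eliminating $U$ and $W$ gives

$$
y_{n+1}-2y_n+y_{n-1}=c_ny_n,\qquad c_n=2(\cosh\theta-1)-2\omega_n\sinh\theta. \tag{C.2}
$$

Thus $\nu$ is an eigenvalue exactly when $y_V=0$. The spectrum is symmetric under $\nu\to-\nu$.

Equation (C.2) is equivalent to $y_n=n-1+\sum_{m<n}(n-m)c_my_m$. Let $\mu_V$ be the measure with mass $(n-1)c_n$ at $(n-1)/(V-1)$, for $2\le n<V$. Iteration gives

$$
\frac{y_V}{V-1}=\sum_{k\ge0}\ \int_{s_1<\dots<s_k<s_{k+1}=1}\ \prod_{j=1}^k\Big(1-\frac{s_j}{s_{j+1}}\Big)\mu_V(ds_j). \tag{C.3}
$$

The $k$-th term is at most $\|\mu_V\|^k/k!$ in modulus.

In both applications below, $\mu_V$ is a linear combination, with convergent coefficients, of two positive measures that converge weakly to $x\,dx$ and $dx$. The integrands in (C.3) are bounded and continuous almost everywhere, so we may pass to the limit term by term. If the limiting density is $\mu(x)$, the limit of (C.3) is $y(1)$, where

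$$
y''=\frac{\mu(x)}x\,y,\qquad y(0)=0,\quad y'(0)=1 .
$$

The convergence is locally uniform in the spectral parameter $z$ introduced below.

### C.2 Proof of Theorem 5(a)

Put $\theta=z/(E^2V^2)$. By (B.1), $\mu(x)=-2z$, and so $y(1)=J_1(\sqrt{8z})/\sqrt{2z}$. By Hurwitz's theorem, the zero of $y_V$ nearest the origin converges to $z=j_{1,1}^2/8$.

It remains to exclude non-real eigenvalues of larger modulus. For such an eigenvalue, multiply (C.2) by $\bar y_n$, sum over $n$, and take imaginary parts. Since $\sin(\operatorname{Im}\theta)\ne0$,

$$
\tanh(\operatorname{Re}\theta)=\frac{\sum\omega_n|y_n|^2}{\sum|y_n|^2}\ge\min_n\omega_n\ge E^2(1+o(1))\gg\frac1{E^2V^2}.
$$

The gap is therefore attained at the real zero found above, and $\varepsilon=1-e^{-2\theta}\simeq j_{1,1}^2/(4E^2V^2)$. ∎

### C.3 Proof of Theorem 5(b)

We first show that

$$
\frac1V\max_{m<V}\,\sup_{\varphi\in\mathbb R}\Big|\sum_{n=2}^m(Z_n-\eta)e^{in\varphi}\Big|\longrightarrow0\quad\text{in probability.} \tag{C.4}
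$$

By Appendix B, we may drop the terms with $n<n_0$ and replace $\eta$ by $\mathbb EZ_n$. After splitting into even and odd $n$, each sum has eighth moment $O(V^4)$. It therefore exceeds a fixed multiple of $V$ with probability $O(V^{-4})$. Take a union bound over $m$ and over a grid of order $V^{3/2}$ angles. The $\varphi$-derivatives are bounded by $V\sum|Z_n-\mathbb EZ_n|$, which is $O(V^2)$ in probability. Passing from the grid to all angles thus costs $O(V^{1/2})$. This proves (C.4).

By passing to subsequences, we may assume that (C.4) holds almost surely. The rest of the proof is deterministic.

*Bounded frequencies.* Put $\theta=z/(2V)$. By (C.4) at $\varphi=0$, the limiting density is $\mu(x)=z^2x/4-\eta z$. The limiting equation is Whittaker's equation, with solution $y(x)=xe^{-zx/2}M(1-\eta,2,zx)$. Hurwitz's theorem gives $\limsup V\varepsilon\le z_*(\eta)$.

For the reverse inequality, suppose that $V\varepsilon$ has a finite limit along a subsequence. Write an extremal eigenvalue as

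$$
\zeta:=\nu^{-2}=e^{z/V},\qquad0\le\operatorname{Re}z\le K,\qquad|\operatorname{Im}z|\le\pi V,
$$

with $K>0$ fixed. If $\operatorname{Im}z$ is bounded along a further subsequence, a limit point of $z$ is a zero of $M(1-\eta,2,\cdot)$. The limit of $V\varepsilon$ is then at least $z_*(\eta)$. It remains to rule out $|\operatorname{Im}z|\to\infty$.

We follow the ratio $\rho_n=W_n/U_n$, and show that the eigenvalue condition $\rho_V=1$ fails. By (C.1),

$$
\rho_2=\zeta,\qquad\rho_{n+1}=\zeta\Big(r_n+\frac{t_n^2\rho_n}{1-r_n\rho_n}\Big). \tag{C.5}
$$

Fix $\epsilon>0$ so small that

$$
5K\epsilon\le1,\qquad e^{2K\epsilon}\le2(1-5K\eta\epsilon),\qquad2e^K\epsilon^{2\eta}<1,
$$

and put $n_1=\lceil\epsilon V\rceil$.

*The segment $n\le n_1$.* Let $1+u_n$ solve (C.5) with $\zeta$ replaced by $\zeta_0=e^{K/V}$. Then

$$
u_2=\zeta_0-1,\qquad u_{n+1}=\frac{\zeta_0u_n}{1-\omega_nu_n}+\zeta_0-1 .
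$$

We claim that $0\le u_n\le4Kn/V$ for $n\le n_1$ and large $V$. Suppose that this holds up to $n$. Then (C.4) gives

$$
\sum_{m\le n}\omega_mu_m\le\frac{4K}V\sum_{m\le n_1}Z_m\le5K\eta\epsilon<1 .
$$

It follows that

$$
0\le u_{n+1}\le n(\zeta_0-1)\,\zeta_0^n\prod_{m\le n}(1-\omega_mu_m)^{-1}\le\frac{4Kn}V,
$$

which proves the claim. The inequality $\omega_nu_n<1$ is the same as $r_n(1+u_n)<1$. Taking moduli in (C.5) therefore shows inductively that $U_n\ne0$ and $|\rho_n|\le1+u_n$. In particular, $|\rho_{n_1}|\le2$.

*The segment $n\ge n_1$.* By (C.1), the vector $\Psi_n=(\nu^{-n}U_n,\nu^nW_n)^\top$ satisfies $\Psi_{n+1}=(I+C_n)\Psi_n$. We compare $C_n$ with a diagonal matrix $C_n'$:

$$
C_n=\frac{Z_n}n\begin{pmatrix}1&-\zeta^n\\ \zeta^{-n}&-1\end{pmatrix},\qquad C_n'=\frac\eta n\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

Let $\varphi=\operatorname{Im}z/V$. Since $V|\varphi|\to\infty$ and $|\varphi|\le\pi$, the partial sums of $e^{\pm in\varphi}$ are $o(V)$. By (C.4), so are those of $Z_ne^{\pm in\varphi}$ and of $Z_n-\eta$. On this segment, the weights $1/n$ and $|\zeta|^{\pm n}/n$ have size and total variation $O(1/V)$. Summation by parts shows that the partial sums of $C_n-C_n'$ tend to zero uniformly.

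The difference of the two ordered products is

$$
\prod_n(I+C_n)-\prod_n(I+C_n')=\sum_n\Big[\prod_{m>n}(I+C_m)\Big](C_n-C_n')\Big[\prod_{m<n}(I+C_m')\Big].
$$

Both $\sum\|C_n\|$ and $\sum\|C_n'\|$ are bounded. The bracketed factors are therefore bounded and have bounded variation in $n$. A second summation by parts shows that the difference tends to zero. Hence

$$
\Psi_V=\big[\operatorname{diag}(\epsilon^{-\eta},\epsilon^{\eta})+o(1)\big]\Psi_{n_1}.
$$

The ratio of the second component of $\Psi_n$ to the first is $\zeta^{-n}\rho_n$, and $1\le|\zeta|^n\le e^K$. Consequently $U_V\ne0$ and

$$
|\rho_V|\le2e^K\epsilon^{2\eta}+o(1)<1 .
$$

This contradicts $y_V=0$ and completes the proof. ∎
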